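\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\title{On the critical points of the norm of an automorphic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\addtocounter{section}{-1}
\maketitle

\begin{abstract}
We bound the dimension of the locus where the Chern connection of a Hodge
line bundle satisfies given algebraic equations. It follows that the
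Petersson norm of every automorphic form of positive weight on an arithmetic
or compact locally symmetric variety has only finitely many critical points
away from its divisor.
\end{abstract}

\noindent{\bf Mathematics Subject Classifications (2020):} 14D07, 11F55
(Primary); 14G35, 03C64 (Secondary).

\medskip
\noindent{\bf Key words:} automorphic forms, critical points, variations of
Hodge structure, functional transcendence.

\section{Introduction}

\subsection{Overview}
Let $X=\Gamma\backslash\D$ be a locally symmetric variety of dimension $n$,
and $f$ an automorphic form, regarded as a section of a line bundle $L$ with
its Petersson metric. Off the divisor of $f$, the critical points of $\|f\|$
are the zeros of the covariant derivative of $f$. These are $n$ complex
equations, but they are not holomorphic. Sard's theorem shows that their
solutions are isolated for almost every member of a base-point-free linear
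system. It says nothing about a given form, and sections of positive line
bundles can have infinitely many critical points. For example, the norms
$|z|/(1+|z|^2)$ on $\mathbf{P}^1$ and $|z|(1-|z|^2)$ on the disc are critical
along circles.

\medskip
{\bf Question}\ \ {\sl Does the Petersson norm of every automorphic form of
positive weight have only finitely many critical points off its divisor?}

\medskip
More generally, let $\A\to X$ be the affine bundle of connections on $L$. It
is an algebraic variety of dimension $2n$, and the Chern connection is a
real-analytic section $\sigma\colon X\to\A$. If $Y\subset\A$ is an algebraic
subvariety of dimension $d$, one may ask whether the real dimension of
$\sigma^{-1}(Y)$ can exceed the expected value $2(d-n)$. The Question is the
case in which $Y$ is the graph of the connection that makes $f$ flat.

\subsection{Statements}
Theorem~\ref{thm:1} shows that there is no excess, except along subvarieties
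whose monodromy is smaller than that of $X$. It holds for the determinant of
any step of the Hodge filtration of a polarized variation of Hodge structure,
provided that the curvature is positive. Theorem~\ref{thm:2} deduces that
$\sigma^{-1}(Y)$ is finite whenever $Y\to X$ has finite fibers.

The proof treats the periods and their complex conjugates as independent
variables. An argument of Bl\'azquez-Sanz, Casale, Freitag and Nagloo
\cite{BCFN}, reproduced in Lemma~\ref{lem:1}, shows that their Zariski closure
extends in the directions of the derived monodromy algebra. The new step is to
differentiate the Chern connection in those directions. The derivative is
given by the curvature, and so has full rank.

The main application is Theorem~\ref{thm:3}, which answers the Question
affirmatively when $\Gamma$ is arithmetic or cocompact. For holomorphic forms,
the number of critical points is bounded in terms of $\Gamma$ and the weight;
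our proof gives no explicit bound. We also show that a nonzero nearly
holomorphic automorphic form cannot vanish on a real hypersurface.

The closest earlier results concern commutative groups, where $\A$ is replaced
by a universal vector extension and $\sigma(X)$ by its maximal compact
subgroup. Corvaja, Masser and Zannier \cite{CMZ} proved finiteness for curves
in the extension of an elliptic curve, and asked about higher dimensions.
Jones and Schmidt \cite{JS} treated products of elliptic curves. As in their
work, we combine a decomposition into analytic pieces with functional
transcendence. Our problem is the counterpart of theirs for Shimura varieties;
we know of no place where it has been posed or answered in this generality.
For products of modular curves, Spence \cite{Spence} proved Ax--Lindemann and
Andr\'e--Oort theorems for a nearly holomorphic modular function. The
Ax--Schanuel theorems of \cite{MPT,BT} concern complex-analytic intersections.
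Critical points of norms were counted on average, for random sections, by
Douglas, Shiffman and Zelditch \cite{DSZ}. Those of the product of the even
theta constants in genus two were studied, partly numerically, in \cite{KKK}.

\subsection{Conventions and Terminology}\label{sec:term}
Varieties are complex and quasi-projective. Dimensions are complex unless
written $\dim_\R$. The conjugate variety of $X$ is $\ov X$; it has the same
points as $X$.

Throughout, $X$ is smooth and irreducible of dimension $n\ge1$, and $\VV$ is a
real variation of Hodge structure of weight $k$ on $X$, polarized by a form
$Q$. We assume that its local monodromy at infinity is quasi-unipotent, as is
automatic for integral variations. The associated flat bundle and its Hodge
filtration $F^\bullet$ are algebraic, by Deligne's canonical extension and the
nilpotent orbit theorem (\cite[\S4]{Schmid}; see \cite{Deng} for variations
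without a lattice).

Write $V=\bigoplus V^j$ for the Hodge decomposition of a fiber, where
$V^j=V^{j,k-j}$. An endomorphism has {\sl degree} $a$ if it maps each $V^j$ to
$V^{j+a}$. The Higgs field $\varphi$ assigns to a tangent vector $\eta$ an
endomorphism $\varphi(\eta)$ of degree $-1$. Its adjoint for the Hodge metric
is $\ov{\varphi(\eta)}$.

Fix $p$, and give $L:=\det F^p$ the Hodge metric. Let $s(\eta)$ be equal to
$\varphi(\eta)$ on $V^p$ and to zero on the other summands. Then $s$ is the
differential of the {\sl local period map} $x\mapsto F^p_x$, and the curvature
of $L$ is a positive multiple of $\tr(s(\eta)^*s(\eta))$. We let $\A\to X$ be
the $T^*X$-torsor whose sections are the connections on $L$ compatible with
its holomorphic structure, and $\sigma$ the section given by the Chern
connection.

The {\sl monodromy algebra} of a local system is the complex Lie algebra of
the Zariski closure of its monodromy group. For an irreducible subvariety
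$Z\subset X$, we write $\m_Z$ for the monodromy algebra of $\VV$ on the smooth
locus of $Z$. Pulling back by a dominant morphism of smooth irreducible
varieties does not change the monodromy algebra, since the image of the
fundamental group has finite index.

\section{Algebraic conditions on the Chern connection}

Let $M\subset X$ be a connected real-analytic submanifold, not necessarily
closed. Let
\[
Z\subset X\qquad\text{and}\qquad Y\subset\A
\]
be the Zariski closures of $M$ and $\sigma(M)$. By analytic continuation they
are irreducible, and they do not change when $M$ is replaced by a nonempty
open subset. We assume:

\begin{itemize}
\item[(A)] $L$ has positive curvature; that is, $s(\eta)\ne0$ for every
nonzero tangent vector $\eta$ to $X$.
\item[(B)] $\m_Z=\m_X$.
\end{itemize}

\noindent Assumption (B) holds in particular if $M$ is Zariski dense in $X$.

\begin{theorem}\label{thm:1}
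If {\rm(A)} and {\rm(B)} hold, then
\[
\dim Y\ \ge\ \dim X+\tfrac12\dim_\R M.
\]
\end{theorem}

\subsection{Proof}\label{sec:proof}
Set $d:=\dim Y$ and $q:=k-p+1$.

\medskip
{\sl Step 1: the connection in terms of periods.}
Replace $X$ by a Zariski open subset that meets $M$ and carries an algebraic
frame $e_1,\dots,e_r$ of the flat bundle adapted to $F^\bullet$. Let $A$ be
the connection matrix; its entries are algebraic $1$-forms. The frame
trivializes $L$ and so identifies $\A$ with $T^*X$.

Shrink $M$ so that it lies in a simply connected open set, and choose a real
flat frame there. This identifies the fibers with $V=\C^r$. Let $P(x)$ be the
matrix with columns $e_i(x)$. Then
\[
dP=PA,\qquad F^j_x=P(x)E^j,
\]
where the $E^j\subset\C^r$ are fixed coordinate subspaces.

The Hermitian form $i^kQ(u,\ov v)$ is flat. It is nondegenerate on $F^p$, with
orthogonal complement $\ov{F^q}$, and on $\det F^p$ it induces the Hodge
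metric up to sign. Hence the Chern connection of $L$ is the determinant of the
projection of the flat connection to $F^p$. Its connection form is
\begin{equation}\label{eq:theta}
\theta=\tr(\Pi\,PAP^{-1}),
\end{equation}
where $\Pi$ is the projector onto $F^p$ along $\ov{F^q}$.

The same real local system underlies a polarized variation $\ov\VV$ on $\ov
X$, with Hodge filtration $\ov PE^\bullet$ and connection matrix $\ov A$.
Write $\varphi'=\ov\varphi$ and $s'=\ov s$ for the corresponding operators.
Degrees for $\ov\VV$ are the negatives of degrees for $\VV$.

\medskip
{\sl Step 2: an algebraic model.}
Let
\[
\mathcal P:=X\times\ov X\times\GL(V)\times\GL(V),
\]
with points $(x,x',g,g')$. Let $\Pi$ now be the projector onto $gE^p$ along
$g'E^q$, and $\Pi'$ the projector onto $g'E^p$ along $gE^q$. They are defined
on a Zariski open subset of $\mathcal P$, and give rational maps
\begin{align*}
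y&=(x,\vartheta)\colon\mathcal P\dashrightarrow T^*X,
 &\vartheta&:=\tr(\Pi\,gAg^{-1}),\\
y'&=(x',\vartheta')\colon\mathcal P\dashrightarrow T^*\ov X,
 &\vartheta'&:=\tr(\Pi'\,g'\ov Ag'^{-1}).
\end{align*}
Embed $M$ in $\mathcal P$ by
\[
\iota(x):=\bigl(x,\,x,\,P(x),\,\ov{P(x)}\bigr),
\]
and let $W$ be the Zariski closure of $\iota(M)$; it is irreducible. By
\eqref{eq:theta}, $y\circ\iota=\sigma$ and $y'\circ\iota=\ov\sigma$. Thus $y$
and $y'$ map $W$ into $Y$ and $\ov Y$, which both have dimension $d$.

Consider the algebraic $1$-form
\[
\omega:=\bigl(dg\,g^{-1}-gAg^{-1},\ \ dg'\,g'^{-1}-g'\ov Ag'^{-1}\bigr),
\]
with values in $\End V\oplus\End V$. Let $W^\circ\subset W$ be a smooth dense
Zariski open subset on which $\omega$ has constant rank, and which projects
into the smooth loci of $Z$ and $\ov Z$. It meets $\iota(M)$, and we fix
\[
w=\iota(x_0)\in W^\circ,\qquad T:=T_wW,\qquad\h:=\omega(T).
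\]
Let $\WW$ be the direct sum of the pullbacks of $\VV$ and $\ov\VV$ to
$W^\circ$, and $\m\subset\End V\oplus\End V$ its monodromy algebra at $w$.
Lemma~\ref{lem:1} below gives
\begin{equation}\label{eq:leaf}
\dim T-\dim\h\ \ge\ \dim_\R M
\end{equation}
and $[\m,\m]\subset\h$. By Lemma~\ref{lem:2}, $\m$ is graded by the degree for
$\WW$, and it follows that
\begin{equation}\label{eq:inh}
\text{$\h$ contains every element of $\m$ of nonzero degree.}
\end{equation}
In particular, by the same lemma, $\h$ contains the values at $w$ of the Higgs
field of $\WW$.

\medskip
{\sl Step 3: the derivative of the connection.}
For $\nu=(\nu_1,\nu_2)\in\h$, define $\lambda(\nu)\in T^*_{x_0}X$ and
$\lambda'(\nu)\in T^*_{x_0}\ov X$ by
\[
\lambda(\nu)(\eta):=\tr\bigl((\nu_1-\nu_2)s(\eta)\bigr),\qquad
\lambda'(\nu)(\eta'):=\tr\bigl((\nu_2-\nu_1)s'(\eta')\bigr).
\]
Let $v\in T$ have projections $\xi$ and $\xi'$ to $X$ and $\ov X$, and put
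\[
\nu:=\omega(v),\qquad\zeta:=\bigl(\varphi(\xi),\varphi'(\xi')\bigr).
\]
Both belong to $\h$, since $\zeta$ is the Higgs field of $\WW$ evaluated at
$v$. We claim that
\begin{equation}\label{eq:der}
d\vartheta(v)=\lambda(\nu+\zeta)\ \text{ if }\xi=0,\qquad
d\vartheta'(v)=\lambda'(\nu+\zeta)\ \text{ if }\xi'=0.
\end{equation}

By symmetry it suffices to prove the first formula. Put $N:=PAP^{-1}$ and
$N':=\ov N$, evaluated at $x_0$. By the definition of the Higgs field,
$N-\varphi$ preserves $F^\bullet$ and $N'-\varphi'$ preserves
$\ov{F^\bullet}$. If $\xi=0$, then along $v$ we have
\[
dg\,g^{-1}=\nu_1,\qquad dg'\,g'^{-1}=\nu_2+N'(\xi').
\]
Now $\vartheta$ does not depend on $x'$, and is unchanged when $g$ and $g'$
are multiplied on the left by the same matrix. We may therefore compute its
derivative by keeping $g$ fixed and moving $g'$ on the left by
\[
\mu:=\nu_2-\nu_1+N'(\xi').
\]
The image of $\Pi$ is then fixed and its kernel moves by $\mu$, so the
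derivative of $\Pi$ is $-\Pi\mu(1-\Pi)$. Since $(1-\Pi)N(\eta)\Pi=s(\eta)$,
\[
d\vartheta(v)(\eta)=-\tr\bigl(\Pi\mu(1-\Pi)N(\eta)\bigr)
=-\tr\bigl(\mu\,s(\eta)\bigr).
\]
The middle expression vanishes for any $\mu$ that preserves $\ker\Pi=\ov{F^q}$.
So we may replace $N'(\xi')$ by $\varphi'(\xi')$, and \eqref{eq:der} follows.

\medskip
{\sl Step 4: $\lambda$ and $\lambda'$ are surjective.}
Since $W^\circ$ dominates $Z$, the first projection maps $\m$ onto $\m_Z$,
which is $\m_X$ by (B). This projection preserves degrees. Let $\eta_0\in
T_{x_0}X$. By Lemma~\ref{lem:2}, $\m_X$ contains $\varphi(\eta_0)$, and hence
also its conjugate $\varphi(\eta_0)^*$, which has degree $1$. So there is an
element $\nu\in\m$ of degree $1$ for $\WW$ with $\nu_1=\varphi(\eta_0)^*$. By
\eqref{eq:inh}, $\nu\in\h$.

The component $\nu_2$ has degree $1$ for $\ov\VV$, hence degree $-1$ for
$\VV$. Thus $\tr(\nu_2s(\eta))=0$, and
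\[
\lambda(\nu)(\eta)=\tr\bigl(s(\eta_0)^*s(\eta)\bigr).
\]
By (A), this Hermitian form is positive definite, so $\lambda$ is surjective.
The same argument applies to $\lambda'$.

\medskip
{\sl Step 5: the dimension count.}
Let $R\subset T^*_{x_0}X\oplus T^*_{x_0}\ov X$ be the image of
$\Lambda:=(\lambda,\lambda')$, and $\rho:=\dim R$. Let $R_1$ and $R_2$ be the
intersections of $R$ with the two summands. By Step~4, each has dimension
$\rho-n$. Hence
\[
T_0:=\{v\in T:\ \Lambda(\omega(v))\in R_1\oplus R_2\}
\]
has codimension $2n-\rho$ in $T$.

Let $K$ and $K'$ be the kernels of $dy$ and $dy'$ on $T$. By Step~2, each has
codimension at most $d$. Suppose that $v\in K$. Then $\xi=0$, so
$\zeta=(0,\varphi'(\xi'))$, and $\lambda'(\zeta)=0$ because $\varphi'$ and
$s'$ have the same nonzero degree. By \eqref{eq:der},
\[
(\lambda(\nu),0)=-\Lambda(\zeta)\in R.
\]
Subtracting from $\Lambda(\nu)$ gives $(0,\lambda'(\nu))\in R$, so $v\in T_0$.
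By symmetry $K'\subset T_0$ as well, and therefore
\[
\dim(K+K')\ \le\ \dim T-2n+\rho.
\]

On $K\cap K'$ we have $\xi=\xi'=0$. There $\omega$ is injective by its
definition, and takes values in $\ker\Lambda$ by \eqref{eq:der}. Therefore
\[
\dim(K\cap K')\ \le\ \dim\h-\rho.
\]
Adding the last two inequalities,
\[
2(\dim T-d)\ \le\ \dim K+\dim K'\ \le\ \dim T+\dim\h-2n.
\]
With \eqref{eq:leaf}, this gives $2d\ge2n+\dim_\R M$.\qed

\medskip
Two lemmas were used. The first is the argument of \cite{BCFN} for the
Ax--Schanuel theorem for flat connections, in the form that we need.

\begin{lemma}\label{lem:1}
In the notation of Step~2 of \ref{sec:proof}, $\dim T-\dim\h\ge\dim_\R M$ and
$[\m,\m]\subset\h$.
\end{lemma}

\subsection{Proof}
Near $w$, define a holomorphic map to $G:=\GL(V)\times\GL(V)$ by
\[
c:=\bigl(gP(x)^{-1},\ g'\,\ov{P(x')}^{\,-1}\bigr).
\]
Then $\omega=dc\,c^{-1}$, and $c=1$ on $\iota(M)$. So the kernel of $\omega$
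on $T$ is a complex subspace containing the real tangent space of $\iota(M)$.
That tangent space projects isomorphically onto a subspace of the tangent
space to the diagonal of $X\times\ov X$, which is totally real. Its complex
span therefore has dimension $\dim_\R M$. This proves the inequality.

The image of $\omega$ defines an algebraic morphism $\gamma$ from $W^\circ$ to
a Grassmannian. By the constant rank theorem, $c$ maps a neighborhood of $w$
in $W^\circ$ submersively onto a submanifold $S\subset G$, and on this
neighborhood
\[
\gamma(u)=(T_{c(u)}S)\,c(u)^{-1}.
\]
Thus $\gamma$ is constant on a nonempty open subset of $\iota(M)$. That subset
is Zariski dense in $W$, so $\gamma=\h$ on all of $W^\circ$. The
right-invariant vector fields belonging to $\h$ are then tangent to $S$, and
so are their brackets. Hence $\h$ is a Lie algebra. Let $H\subset G$ be the
corresponding connected Lie subgroup.

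Continue $c$ analytically along a loop in $W^\circ$ based at $w$. Since
$dc\,c^{-1}$ takes values in $\h$, the final value lies in $H$. As the loop
varies, these final values form the monodromy group of $\WW$. So $\m$ is
contained in the Lie algebra of the Zariski closure of $H$. The derived
algebra of the latter is $[\h,\h]$, by a theorem of Chevalley
\cite[Corollary~7.9]{Borel}.\qed

\medskip
The second is standard; compare \cite{Andre}.

\begin{lemma}\label{lem:2}
Let $\m$ be the monodromy algebra, at a point $b$, of a polarized real
variation of Hodge structure on a smooth irreducible variety. Then $\m$ is
stable under conjugation and is graded by degree. Its elements of nonzero
degree lie in $[\m,\m]$, and it contains the values of the Higgs field at $b$.
\end{lemma}

\subsection{Proof}
We use two theorems on polarized variations over a smooth variety: the
monodromy representation is semisimple, and the Hodge components of a global
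flat section are flat (\cite[\S7]{Schmid}, \cite[\S1]{Deligne}).

After a finite \'etale cover, the Zariski closure $G_0$ of the monodromy group
is connected. It is defined over $\R$, and is reductive by the first theorem.
It is therefore the pointwise stabilizer of its invariants in the tensor
spaces of the fiber. By the second theorem, these invariants are spanned by
flat tensors of pure Hodge type. The Higgs field annihilates such tensors, so
its values lie in $\m$.

The group $\C^*$, acting on $V^j$ by $t^j$, preserves the spaces of
invariants, and so normalizes $G_0$. Thus $\m$ is graded. Since $\C^*$ is
connected, it acts trivially on the central torus of $G_0$. So the center of
$\m$ has degree $0$, and the other graded pieces lie in $[\m,\m]$.\qed

\section{Critical points and automorphic forms}

We keep the notation of \ref{sec:term}.

\begin{theorem}\label{thm:2}
Suppose that the local period maps $x\mapsto F^p_x$ have discrete fibers. Let
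$Y\subset\A$ be a locally closed algebraic subset of dimension $d$.
\begin{itemize}
\item[\rm(a)] If $Y\to X$ has finite fibers, then $\sigma^{-1}(Y)$ is finite.
\item[\rm(b)] If $d<2n$, then $\dim_\R\sigma^{-1}(Y)\le2n-2$.
\item[\rm(c)] If $L$ has positive curvature, there are finitely many
irreducible subvarieties $Z_i\subset X$ with $\m_{Z_i}\ne\m_X$ such that
$\sigma^{-1}(Y)\smallsetminus\bigcup Z_i$ has real dimension at most $2(d-n)$
when $d>n$, and is empty when $d\le n$.
\item[\rm(d)] If $f$ is a nonzero rational section of $L^{\otimes m}$, with
$m\ne0$, then $\|f\|$ has finitely many critical points off the divisor of
$f$. Their number is bounded as $f$ varies in a finite-dimensional space.
\end{itemize}
\end{theorem}

\subsection{Proof}
By Lemma~\ref{lem:3} below, $\sigma^{-1}(Y)$ is definable in the structure
$\R_{\mathrm{an,exp}}$. This structure is o-minimal and has analytic cell
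decomposition \cite{DM}. So $\sigma^{-1}(Y)$ is a finite union of connected
real-analytic submanifolds. Let $M$ be one of them, and $Z$ its Zariski
closure.

Suppose that $\dim_\R M>0$. Because the local period maps have discrete
fibers, $s$ is injective on the tangent spaces of a smooth dense Zariski open
subset $Z^\circ\subset Z$. Thus (A) and (B) hold for $Z^\circ$ and a connected
open piece $M^\circ$ of $M\cap Z^\circ$.

(a) Restriction of connections is an algebraic map from $\A|_{Z^\circ}$ to the
bundle of connections on $L|_{Z^\circ}$. It takes the Chern connection to the
Chern connection, and $Y|_{Z^\circ}$ to a constructible set of dimension at
most $\dim Z$. Theorem~\ref{thm:1} for $M^\circ\subset Z^\circ$ now gives
\[
\dim Z\ \ge\ \dim Z+\tfrac12\dim_\R M,
\]
which is impossible. So every $M$ is a point.

(b) If $Z\ne X$, then $\dim_\R M\le2\dim Z\le2n-2$. If $Z=X$, then
Theorem~\ref{thm:1} gives $\dim_\R M\le2(d-n)\le2n-2$.

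(c) Take for the $Z_i$ those closures $Z$ for which $\m_Z\ne\m_X$. These
include every $M$ that is a point, since $\m_X\ne0$ by Lemma~\ref{lem:2}. For
every other $M$, Theorem~\ref{thm:1} applied to $X$ gives
$0<\dim_\R M\le2(d-n)$.

(d) Off the divisor of $f$, there is a unique connection on $L$ for which $f$
is flat, and it is algebraic. Let $Y$ be its graph. The covariant derivative
of $f$ for the Chern connection is $f\otimes\partial\log\|f\|^2$. So the
critical set is $\sigma^{-1}(Y)$, which is finite by (a). As $f$ varies in a
finite-dimensional space, these sets form a definable family. In an o-minimal
structure, a definable family of finite sets has bounded cardinality.\qed

\medskip
By Torelli's theorem, Theorem~\ref{thm:2} applies to the determinant of the
Hodge bundle on the moduli space of curves of genus $g\ge2$ with a level
structure of level at least $3$. Hence the norm of every nonzero Teichm\"uller
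modular form of positive weight has finitely many critical points off its
divisor. The theorem also applies to the bundle of holomorphic volume forms of
a polarized family of Calabi--Yau manifolds with injective Kodaira--Spencer
map. There it concerns algebraic sections only, and so does not cover the flux
superpotentials of \cite{DSZ}, which are periods.

\medskip
Now let $\D=\D_1\times\dots\times\D_l$ be a product of irreducible bounded
symmetric domains, and $\Gamma\subset\Aut(\D)^\circ$ a lattice that is
arithmetic or cocompact. Passing to a subgroup of finite index, we take
$\Gamma$ to be torsion-free, so that $X=\Gamma\backslash\D$ is a smooth
variety. Let $K_j$ be the line bundle on $X$ induced by the canonical bundle
of $\D_j$, and give
\[
L:=K_1^{a_1}\otimes\dots\otimes K_l^{a_l},\qquad a_j>0,
\]
its invariant metric. Automorphic forms of weight $(a_j)$, with the usual
condition at the cusps, are algebraic sections of $L$ \cite{Mumford}. We take
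the $a_j$ to be integers. Rational weights and multipliers of finite order
reduce to this case, since raising $f$ to a power does not change the critical
points of $\|f\|$ off the divisor.

By a {\sl nearly holomorphic form} we mean $\sigma^*\Phi$, where $\Phi$ is an
algebraic section of the pullback to $\A$ of a line bundle on $X$. This is the
geometric version of Shimura's notion \cite{Shimura}. On a modular curve it
includes the weighted homogeneous polynomials in $E_4$, $E_6$ and
$E_2-3/(\pi\operatorname{Im}\tau)$.

\begin{theorem}\label{thm:3}
Let $X=\Gamma\backslash\D$ be as above, of dimension $n$.
\begin{itemize}
\item[\rm(a)] The Petersson norm of a nonzero automorphic form of positive
weight has finitely many critical points off its divisor. Their number is
bounded in terms of $\Gamma$ and the weight.
\item[\rm(b)] The zero set of a nonzero nearly holomorphic form has real
codimension at least two. In particular, it is finite if $n=1$.
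\item[\rm(c)] If $\Gamma$ is arithmetic and $Y\subset\A$ is an algebraic
subvariety of dimension at most $n$, then $\sigma^{-1}(Y)$ lies in a finite
union of proper weakly special subvarieties of $X$.
\end{itemize}
\end{theorem}

\subsection{Proof}
Let $\g_j$ be the real Lie algebra of $\Aut(\D_j)$. The adjoint representation
defines a polarized real variation of weight $0$ on $X$, with fiber $\g_j$ and
with Hodge types $(1,-1)$, $(0,0)$ and $(-1,1)$. In the arithmetic case it is
a summand of an integral variation, so its local monodromy is quasi-unipotent.
In the cocompact case there is no condition to check.

The tangent and cotangent spaces of $\D_j$ are $\g_j^{-1,1}$ and
$\g_j^{1,-1}=F^1\g_j$, and the Higgs field is $\eta\mapsto[\eta,\,\cdot\,]$.
Take
\[
\VV:=\bigoplus_j\g_j^{\oplus a_j},\qquad p:=1.
\]
Then $\det F^1=L$. The Hodge metric is invariant, so it is a constant multiple
of the Petersson metric. Since $[\eta,\ov\eta]\ne0$ for $\eta\ne0$, the
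curvature is positive, and the local period maps are immersions.

The space of automorphic forms of a given weight is finite-dimensional, so (a)
follows from Theorem~\ref{thm:2}(d). Part (b) is Theorem~\ref{thm:2}(b),
applied to the zero locus of $\Phi$. Finally, an irreducible subvariety
$Z\subset X$ that lies in no proper weakly special subvariety has
$\m_Z=\m_X$ \cite[\S\S3--4]{Moonen}. Here, as usual, points count as weakly
special. So (c) follows from Theorem~\ref{thm:2}(c).\qed

\medskip
It remains to prove the definability used above. It is a familiar consequence
of the nilpotent orbit theorem; compare \cite{BKT}.

\begin{lemma}\label{lem:3}
The section $\sigma\colon X\to\A$ is definable in $\R_{\mathrm{an,exp}}$.
\end{lemma}

\subsection{Proof}
Derivatives of definable functions are definable. It therefore suffices to
show that the Hodge norm of an algebraic section of $L$ is definable.

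Choose a smooth compactification of $X$ with normal crossing boundary. Cover
it by finitely many coordinate polydiscs, each relatively compact in a larger
one. On each, extract roots of the boundary coordinates to make the monodromy
unipotent. This finite covering is definable, so we may work on it.

Let $t_j$ be the new boundary coordinates, $z_j:=(\log t_j)/2\pi i$, and $N_j$
the logarithms of the monodromy operators. By the nilpotent orbit theorem,
$F^p$ has a frame of the form
\[
\exp\Bigl(\sum z_jN_j\Bigr)\psi_a(t),
\]
where the $\psi_a$ are holomorphic on the whole polydisc. Algebraic sections
of $L$ are meromorphic multiples of the determinant of this frame.

The $N_j$ are real, nilpotent, commuting and skew for $Q$. So the Gram matrix
of the frame for the flat Hermitian form has entries
\[
i^k\,Q\Bigl(\exp\Bigl(2i\sum(\operatorname{Im}z_j)N_j\Bigr)\psi_a(t),\
\ov{\psi_b(t)}\Bigr).
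\]
These are polynomials in the $\log|t_j|$ with restricted analytic
coefficients, and so are definable. The absolute value of their determinant is
the squared Hodge norm of the determinant of the frame.\qed

\end{document}
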